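\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\begin{document}

\title[The planar Lazer--McKenna conjecture by convexity]{A convexity proof of the two-dimensional Lazer--McKenna conjecture for an exponential nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for $\Delta u+e^u=s\phi_1+h$ in a smooth bounded planar domain, where $\phi_1>0$ is a first eigenfunction of the Laplacian. Del Pino and Mu\~noz showed that for large $s$ it has solutions with any prescribed number of bubbles, concentrating at maxima of $\phi_1$. We give a short, self-contained proof. After a quadratic penalty is added, the energy is strictly convex near each sum of bubbles. We minimize it there and maximize the minimum over the centers and scales of the bubbles. At the maximum the penalty vanishes.
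\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Throughout, $\Omega$ is a smooth bounded domain of $\R^2$. We are concerned with the problem
\begin{equation}\label{P}
\begin{cases}
\Delta u+e^u=s\phi_1+h(x)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
as $s\to+\infty$. Here $h\in C^{0,\alpha}(\bar\Omega)$, and $\phi_1>0$ is an eigenfunction of $-\Delta$ for the first Dirichlet eigenvalue $\lambda_1$.

The study of $\Delta u+f(u)=s\phi_1+h$, with $f'$ crossing $\lambda_1$, began with Ambrosetti and Prodi \cite{AP}. Lazer and McKenna \cite{LM} conjectured that if
\[
\lim_{t\to-\infty}\frac{f(t)}t<\lambda_1,\qquad \lim_{t\to+\infty}\frac{f(t)}t=+\infty,
\]
and the growth of $f$ is moderate, then the number of solutions tends to infinity with $s$. Dancer and Yan \cite{DY1,DY2} confirmed this for subcritical powers. For \eqref{P} the conjecture follows from the next theorem, due to del Pino and Mu\~noz \cite{DM}, which it is our purpose to prove anew.

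\begin{teo}\label{main}
Let $m\ge1$, and let $\Lambda\subset\Omega$ satisfy $\sup_{\partial\Lambda}\phi_1<\sup_\Lambda\phi_1$. For all large $s$, Problem \eqref{P} has a solution $u_s$ such that
\[
\lim_{s\to+\infty}\int_\Omega e^{u_s}=8\pi m .
\]
Moreover, every sequence $s\to+\infty$ has a subsequence along which
\[
e^{u_s}\rightharpoonup 8\pi\sum_{j=1}^m\delta_{\xi_j}
\]
for some points $\xi_j\in\Lambda$, not necessarily distinct, with $\phi_1(\xi_j)=\sup_\Lambda\phi_1$.
\end{teo}

The choice $\Lambda=\Omega$, $m=1,\dots,k$, gives $k$ distinct solutions for large $s$. Theorem \ref{precise} below also describes the solutions uniformly in $\Omega$.

Let $\rho\in H^1_0(\Omega)$ solve $-\Delta\rho=h$, and set $\phi=\phi_1/\lambda_1$ and $K=e^{-s\phi-\rho}$. The substitution $u=v-s\phi-\rho$ gives $e^u=Ke^v$ and turns \eqref{P} into
\begin{equation}\label{L}
\begin{cases}
\Delta v+Ke^v=0&\text{in }\Omega,\\
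v=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Its solutions are the critical points in $H^1_0(\Omega)$ of the smooth functional
\[
J(v)=\frac12\int_\Omega|\nabla v|^2-\int_\Omega Ke^v .
\]

The proof in \cite{DM} is a Lyapunov--Schmidt reduction, as are the constructions for the Liouville equation in \cite{KMP,EGP} and the extensions of Theorem \ref{main} in \cite{DHZ,Z}. Most of it is devoted to inverting the linearized operator in weighted norms. This takes a barrier, a blow-up argument and carefully built test functions for the dilations. One then solves a projected nonlinear problem and estimates the derivative of its solution with respect to the centers.

The present proof needs none of these steps. Let $U_p$ be a sum of bubbles in which both the centers and the scales are free, so that $p\in\R^{3m}$. We obtain the solution from
\[
\max_p\ \min_{v\text{ near }U_p}\Big\{J(v)+\frac12|L_p(v-U_p)|^2\Big\},
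\]
where $L_p$ records three moments on each bubble. The inner problem is strictly convex, by a direct computation with spherical harmonics. The penalty vanishes at the outer maximum because a certain $3m\times3m$ matrix is almost diagonal. Apart from textbook elliptic theory, the only result we quote is the Trudinger--Moser inequality.

Several ingredients have a history. The projected bubbles, the balancing of their scales and the maximization over the centers are taken from \cite{DM,KMP}, and the $H^1_0$ setting is that of \cite{EGP}. The nondegeneracy of a bubble goes back to \cite{BP}, and reading it on the sphere is standard; see for instance \cite{DDDMW}. The spectrum of the linearization at one bubble in a bounded domain is analyzed in \cite{GG}. Max--min reductions go back to \cite{CL,A}, and are used for concentrating solutions, with constraints, in \cite{R,CPS}. Gaining convexity by a quadratic penalty is a familiar device in optimization \cite{H}. What we add is the penalized max--min in this setting, the short proof of Proposition \ref{coer}, and a correction of the ansatz near $\partial\Omega$ (Remark \ref{layer}).

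\section{Preliminaries and the approximate solution}

We fix $m$ and $\Lambda$ and take $s$ large. The positive constants $c$, $C$ may change from line to line. They do not depend on $s$ or on the parameters $p$ introduced below. We write $\norm\psi=\norm{\nabla\psi}_{L^2(\Omega)}$ and $d=\operatorname{diam}\Omega$, and extend functions of $H^1_0$ by zero. Let
\[
G(x,y)=-4\log|x-y|+H(x,y)
\]
be the Dirichlet Green function, normalized by $-\Delta_xG=8\pi\delta_y$.

Let $b=\sup_\Lambda\phi$, choose $a$ with $\sup_{\partial\Lambda}\phi<a<b$, and set
\[
D=\{x\in\bar\Lambda:\phi(x)\ge a\},\qquad E=\{x\in\Omega:\phi(x)<a/2\}.
\]
The compact set $D$ lies in the interior of $\Lambda$, at positive distance from $E$. Its points with $\phi>a$ are interior points of $D$. The centers will range over
\[
\cO=\{\xi\in D^m:\ |\xi_i-\xi_j|\ge s^{-m^2}\text{ for }i\ne j\}.
\]

Given $\xi\in\cO$ and scales $\mu_j>0$, define $W_j$ on $\R^2$ and $V_j\in H^1_0(\Omega)$ by
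\[
W_j(x)=\frac{8\mu_j^2}{(\mu_j^2+|x-\xi_j|^2)^2},\qquad -\Delta V_j=W_j\ \text{ in }\Omega .
\]
The function $V_j+2\log(\mu_j^2+|x-\xi_j|^2)$ is harmonic, so the maximum principle gives
\begin{equation}\label{V}
V_j(x)=-2\log(\mu_j^2+|x-\xi_j|^2)+H(x,\xi_j)+O(\mu_j^2)\quad\text{in }\Omega.
\end{equation}

Since $K$ is not small near $\partial\Omega$, we add a correction there. Let
\[
g_\xi=\mathbf 1_E\,K\exp\Big(\sum_jG(\cdot,\xi_j)\Big).
\]
The map $\xi\mapsto g_\xi\in L^2(\Omega)$ is smooth near $D^m$, and $|g_\xi|+|\nabla_\xi g_\xi|\le Ce^{-s\phi}$, which tends to $0$ in $L^2(\Omega)$. Apply the implicit function theorem at $(0,0)$ to the map $(g,z)\mapsto\Delta z+ge^z$ from $L^2\times(H^2\cap H^1_0)$ to $L^2$. It yields $z_\xi\in H^2\cap H^1_0(\Omega)$, smooth in $\xi$, with
\begin{equation}\label{z}
-\Delta z_\xi=g_\xi e^{z_\xi},\qquad \norm{z_\xi}_{H^2}+\norm{\nabla_\xi z_\xi}_{H^2}=o(1).
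\end{equation}
In particular $z_\xi$ and $\nabla_\xi z_\xi$ are uniformly small, and $z_\xi$ is harmonic in a fixed neighborhood of $D$. For $p=(\xi,\mu)$ our approximate solution is
\[
U=U_p=z_\xi+\sum_{j=1}^mV_j .
\]

We measure the imbalance of the $j$-th bubble by the number $\theta_j=\theta_j(p)$ defined by
\begin{equation}\label{theta}
8\mu_j^2e^{\theta_j}=K(\xi_j)\exp\Big(z_\xi(\xi_j)+H(\xi_j,\xi_j)+\sum_{l\ne j}G(\xi_j,\xi_l)\Big).
\end{equation}
From now on $p$ belongs to the compact set
\[
\cP=\{(\xi,\mu):\ \xi\in\cO,\ |\theta_j|\le s^{-5}\text{ for all }j\}.
\]
For such $p$,
\begin{equation}\label{mu}
2\log\mu_j=-s\phi(\xi_j)-4\sum_{l\ne j}\log|\xi_j-\xi_l|+O(1).
\end{equation}
Put $r=e^{-as/10}$, $B_j=B(\xi_j,r)$ and $B_j'=B(\xi_j,r^2)$. The balls $B_j$ are disjoint and contained in $\Omega\setminus E$. By \eqref{mu} we have $e^{-Cs}\le\mu_j^2\le s^Cr^{10}$, and therefore
\begin{equation}\label{tail}
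\sup_{\R^2\setminus B_j'}W_j+\int_{\R^2\setminus B_j'}W_j=O(e^{-cs}),\qquad \int_{\R^2}W_j=8\pi .
\end{equation}
Errors will be compared with the weight $\omega=1+\sum_jW_j$ on $\Omega$, whose integral is bounded.

\begin{lema}\label{err}
In $B_j$ we have $Ke^U=e^{\theta_j}W_j\,(1+O(e^{-cs}))$. In all of $\Omega$,
\begin{equation}\label{R}
R:=\Delta U+Ke^U=\sum_j(e^{\theta_j}-1)W_j+O(e^{-cs})\,\omega .
\end{equation}
\end{lema}

\begin{proof}
By \eqref{V}, $V_l=G(\cdot,\xi_l)+O(e^{-cs})$ outside $B_l$. On $B_j$ the function
\[
\log K+z_\xi+H(\cdot,\xi_j)+\sum_{l\ne j}G(\cdot,\xi_l)
\]
has gradient $O(s^{m^2})$, so it differs by $O(e^{-cs})$ from its value at $\xi_j$. The first claim now follows from \eqref{V} and \eqref{theta}.

On $E$ we have $Ke^U=g_\xi e^{z_\xi}+O(e^{-cs})$. Outside $E$ and the balls $B_j$ we have $K\le Cr^5$ and $e^U\le s^Cr^{-4}$, because at most one center is closer to $x$ than $s^{-m^2}/2$. Hence $Ke^U=O(e^{-cs})$ there. Since $-\Delta U=\sum_jW_j+g_\xi e^{z_\xi}$, these estimates and \eqref{tail} give \eqref{R}.
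\end{proof}

\begin{remark}\label{layer}
Without $z_\xi$ the error would be $1+o(1)$ on $\partial\Omega$, where $K=1$ and $V_j=0$. The exponentially small error bound stated in the arXiv version of \cite{DM} overlooks this boundary layer. The correction \eqref{z} removes it.
\end{remark}

With each bubble we associate an identification of $\R^2\cup\{\infty\}$ with the unit sphere $S^2$, by stereographic projection in the variable $y=(x-\xi_j)/\mu_j$. It preserves the Dirichlet integral and takes $W_j\,dx$ to twice the area element. The spherical harmonics of degree at most one are spanned by
\[
Y_0=1,\qquad Y_i=\frac{2y_i}{1+|y|^2}\quad(i=1,2),\qquad Y_3=\frac{1-|y|^2}{1+|y|^2}.
\]
We write $Y_{ij}$ for $Y_i$ regarded as a function of $x$.

The Trudinger--Moser inequality \cite{T,M} states that $\int\exp(cf^2/\norm f_{H^1}^2)\le C$ for nonzero $f$ in $H^1(S^2)$ or in $H^1_0(\Omega)$. By Jensen's inequality, it implies
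\begin{equation}\label{mean}
\frac1{|A|}\int_A|f|\le C\sqrt s\,\norm f_{H^1}\qquad\text{whenever }|A|\ge e^{-Cs}.
\end{equation}

\begin{lema}\label{sob}
Let $\psi\in H^1_0(\Omega)$ and $1\le q<\infty$. Then $\norm\psi_{L^q(\omega)}\le C_q\sqrt s\,\norm\psi$. If $\norm\psi\le s^{-1/2}$, then $\int_\Omega\omega\, e^{4|\psi|}\le C$.
\end{lema}

\begin{proof}
On the $j$-th sphere, $\psi$ vanishes on a set of area at least $c\mu_j^2\ge e^{-Cs}$. Let $\bar\psi$ be its mean over $S^2$. Applying \eqref{mean} to $\psi-\bar\psi$ on that set, and using Poincar\'e's inequality, we get $|\bar\psi|\le C\sqrt s\,\norm\psi$. Thus $\norm\psi_{H^1(S^2)}\le C\sqrt s\,\norm\psi$. Both claims follow from the Sobolev and Trudinger--Moser inequalities on $S^2$ and on $\Omega$.
\end{proof}

Next we differentiate with respect to the parameters. In the coordinates $(\xi,\mu)$, let
\[
\partial_{0j}=\mu_j\frac{\partial}{\partial\mu_j},\qquad \partial_{ij}=\mu_j\frac{\partial}{\partial(\xi_j)_i}\quad(i=1,2).
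\]
The function $\partial_{ij}\big[V_j+2\log(\mu_j^2+|x-\xi_j|^2)\big]$ is harmonic, with boundary values $O(\mu_j)$. Together with \eqref{z}, this shows that, uniformly in $\Omega$,
\[
\partial_{0j}U=-2(1+Y_{3j})+O(e^{-cs}),\qquad \partial_{ij}U=2Y_{ij}+O(e^{-cs})\quad(i=1,2).
\]
These functions are bounded, and are $O(e^{-cs})$ outside $B_j$. By \eqref{tail} and the orthogonality of the $Y_i$ on $S^2$, for $i,k\in\{0,1,2\}$ we obtain
\begin{equation}\label{matrix}
\int_\Omega W_lY_{kl}\,\partial_{ij}U=O(e^{-cs})+
\begin{cases}
-16\pi&\text{if }l=j,\ k=i=0,\\
16\pi/3&\text{if }l=j,\ k=i\ne0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lema}\label{energy}
Let $p\in\cP$, and let $p_0\in\cP$ have the same centers as $p$ and $\theta(p_0)=0$. Then
\begin{gather}
J(U_p)=8\pi\Psi(\xi)+O(1),\qquad \Psi(\xi):=s\sum_j\phi(\xi_j)+2\sum_{i\ne j}\log|\xi_i-\xi_j|,\label{en1}\\
J(U_p)\le J(U_{p_0})-|\theta(p)|^2+Ce^{-cs}.\label{en2}
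\end{gather}
\end{lema}

\begin{proof}
By Lemma \ref{err}, $\int_\Omega Ke^U=O(1)$ and $U=\log W_j+s\phi(\xi_j)+O(1)$ in $B_j$. Also $U=O(s)$ in $\Omega$ and $U=O(1)$ in $E$. Scaling gives $\int_{B_j}W_j\log W_j=-16\pi\log\mu_j+O(1)$. Hence, by \eqref{tail},
\[
J(U)=\frac12\sum_j\int_{B_j}W_jU+O(1)=4\pi\sum_j\big(s\phi(\xi_j)-2\log\mu_j\big)+O(1),
\]
and \eqref{mu} gives \eqref{en1}.

For fixed $\xi$ we have $\partial/\partial\theta_j=-\frac12\partial_{0j}$. Thus \eqref{R} and \eqref{matrix} yield
\[
\frac{\partial}{\partial\theta_j}J(U)=\frac12\int_\Omega R\,\partial_{0j}U=-8\pi(e^{\theta_j}-1)+O(e^{-cs}).
\]
Integrating from $0$ to $\theta(p)$ we get \eqref{en2}.
\end{proof}

\section{The linearized problem}

Define $L_p:H^1_0(\Omega)\to\R^{3m}$ and a quadratic form $Q$ by
\[
L_p\psi=\Big(\int_\Omega W_jY_{ij}\,\psi\Big)_{0\le i\le2,\ 1\le j\le m},\qquad
Q(\psi)=\norm\psi^2-\sum_j\int_\Omega W_j\psi^2+|L_p\psi|^2 .
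\]
The dilation modes $Y_{3j}$ are not penalized. They are controlled by the Dirichlet condition, at the price of a factor $s$.

\begin{prop}\label{coer}
For all $p\in\cP$ and $\psi\in H^1_0(\Omega)$,
\[
Q(\psi)\ge \frac cs\norm\psi^2+c\norm\psi_{L^8(E)}^2 .
\]
\end{prop}

\begin{proof}
The counterpart of $Q$ on the sphere is
\[
Q_0(f)=\int_{S^2}|\nabla f|^2-2\int_{S^2}f^2+\sum_{i=0}^2\Big(2\int_{S^2}Y_if\Big)^2 .
\]
This form is diagonal in an orthogonal basis of spherical harmonics containing $Y_0,\dots,Y_3$. We have $Q_0(Y_0)=64\pi^2-8\pi>0$, $Q_0(Y_1)=Q_0(Y_2)>0$ and $Q_0(Y_3)=0$. On harmonics of degree $n\ge2$ it equals $(n^2+n-2)\int f^2$. Therefore, if $f=tY_3+f^\perp$ with $f^\perp$ orthogonal to $Y_3$,
\begin{equation}\label{sphere}
Q_0(f)\ge c\norm{f^\perp}_{H^1(S^2)}^2 .
\end{equation}

To separate the bubbles, let $\psi_0$ be equal to $\psi$ outside the balls $B_j$ and harmonic inside them. Then
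\[
\psi=\psi_0+\sum_{j=1}^m\psi_j,\qquad\psi_j\in H^1_0(B_j),\qquad \norm\psi^2=\norm{\psi_0}^2+\sum_{j=1}^m\norm{\psi_j}^2 .
\]
The number $c_j=\psi_0(\xi_j)$ is the mean of $\psi_0$ over $B_j$, so \eqref{mean} gives
\begin{equation}\label{cj}
|c_j|\le C\sqrt s\,\norm{\psi_0}.
\end{equation}
We regard $f_j=\psi_j+c_j$ as a function on the $j$-th sphere, and claim that
\begin{equation}\label{close}
\int_{\R^2}W_j(\psi-f_j)^2\le Ce^{-cs}\norm\psi^2 .
\end{equation}
Indeed, on $B_j'$ we have $|\nabla\psi_0|\le C\norm{\psi_0}/r$ by harmonicity, so $|\psi-f_j|=|\psi_0-c_j|\le Cr\norm\psi$ there. By Lemma \ref{sob} and \eqref{cj}, both $\psi$ and $f_j$ have norm at most $C\sqrt s\,\norm\psi$ in $L^4(W_j\,dx)$. The integral outside $B'_j$ is then handled by the Cauchy--Schwarz inequality and \eqref{tail}.

By \eqref{close} we may replace $\psi$ with $f_j$ in the terms of $Q$ that contain $W_j$:
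\[
Q(\psi)=\norm{\psi_0}^2+\sum_jQ_0(f_j)+O(e^{-cs})\norm\psi^2 .
\]
Write $f_j=t_jY_3+f_j^\perp$. Then \eqref{sphere} gives
\begin{equation}\label{N}
Q(\psi)\ge cN-Ce^{-cs}\norm\psi^2,\qquad N:=\norm{\psi_0}^2+\sum_j\norm{f_j^\perp}^2_{H^1(S^2)} .
\end{equation}

It remains to bound $t_j$. The complement of $B_j$ is a spherical cap of area at least $e^{-Cs}$, on which $f_j=c_j$ and $Y_3\le-1/2$. Averaging $t_jY_3=c_j-f_j^\perp$ over this cap and using \eqref{mean} and \eqref{cj}, we find $t_j^2\le CsN$. Since $\norm{\psi_j}=\norm{\nabla f_j}_{L^2(S^2)}$, it follows that $\norm\psi^2\le CsN$. So \eqref{N} becomes $Q(\psi)\ge cN$. Finally, $\psi=\psi_0$ on $E$, whence $\norm\psi^2_{L^8(E)}\le CN$.
\end{proof}

\section{The intermediate convex problem}

For $p\in\cP$ we minimize the penalized energy
\[
F_p(v)=J(v)+\frac12|L_p(v-U_p)|^2
\]
on the ball $\cB_p=\{v\in H^1_0(\Omega):\norm{v-U_p}\le s^{-3}\}$. Note that $F_p(v)$ is smooth in $(p,v)$ for $p$ in a neighborhood of $\cP$.

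\begin{prop}\label{min}
The functional $F_p$ has a unique minimizer $v_p$ in $\cB_p$, and $F_p'(v_p)=0$. The map $p\mapsto v_p$ is continuous on $\cP$ and of class $C^1$ in its interior. The minimum $\Phi(p)=F_p(v_p)$ satisfies
\begin{equation}\label{Phi}
J(U_p)-Cs^2|\theta|^2-Ce^{-cs}\le\Phi(p)\le J(U_p).
\end{equation}
\end{prop}

\begin{proof}
Let $\norm w\le s^{-3}$ and put $\sigma=(|w|+s^{-5})e^{|w|}$. By Lemma \ref{sob},
\begin{equation}\label{sigma}
\norm\sigma_{L^2(\omega)}\le\big\lVert|w|+s^{-5}\big\rVert_{L^4(\omega)}\norm{e^{|w|}}_{L^4(\omega)}\le Cs^{-5/2}.
\end{equation}
By Lemma \ref{err}, $|Ke^{U+w}-\sum_jW_j|\le C\omega\sigma+Cg_\xi e^{|w|}$. Hence H\"older's inequality gives
\begin{align*}
F_p''(U+w)[\psi,\psi]&=Q(\psi)-\int_\Omega\Big(Ke^{U+w}-\sum_jW_j\Big)\psi^2\\
&\ge Q(\psi)-C\norm\sigma_{L^2(\omega)}\norm\psi^2_{L^4(\omega)}-C\norm{g_\xi}_{L^2}\norm{e^{|w|}}_{L^4}\norm\psi^2_{L^8(E)}\\
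&\ge Q(\psi)-Cs^{-3/2}\norm\psi^2-o(1)\norm\psi_{L^8(E)}^2 .
\end{align*}
By Proposition \ref{coer}, this is at least $(c/s)\norm\psi^2$. So $F_p$ is strictly convex and continuous on $\cB_p$, and has a unique minimizer $v_p$ there.

We have $F_p(U)=J(U)$ and $F_p'(U)\psi=-\int_\Omega R\psi$. By \eqref{R} and Lemma \ref{sob}, the norm $\eta$ of $F_p'(U)$ is at most $C\sqrt s\,(|\theta|+e^{-cs})$. Taylor's formula gives
\[
F_p(U+w)\ge J(U)-\eta\norm w+\frac cs\norm w^2\qquad\text{for }\norm w\le s^{-3}.
\]
Since $F_p(v_p)\le J(U)$, this implies \eqref{Phi}, and also $\norm{v_p-U}\le Cs\eta\le Cs^{-7/2}$. Thus $v_p$ is interior to $\cB_p$, and it is the only critical point of $F_p$ in that ball. As $F_p''(v_p)$ is coercive, the implicit function theorem gives the asserted dependence on $p$.
\end{proof}

\section{Variational reduction}

The next lemma removes the penalty.

\begin{lema}\label{red}
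If $p$ is an interior point of $\cP$ and $\nabla\Phi(p)=0$, then $v_p$ solves \eqref{L}.
\end{lema}

\begin{proof}
Let $\ell_{kl}(p,v)=\int_\Omega W_lY_{kl}\,(v-U_p)$ be the components of $L_p(v-U_p)$. Since $F_p'(v_p)=0$, we may differentiate $\Phi$ with $v=v_p$ held fixed. As $J$ does not depend on $p$,
\[
0=\partial_{ij}\Phi=\sum_{k,l}\ell_{kl}\,\partial_{ij}\ell_{kl},\qquad
\partial_{ij}\ell_{kl}=\int_\Omega\partial_{ij}(W_lY_{kl})\,(v_p-U)-\int_\Omega W_lY_{kl}\,\partial_{ij}U .
\]
The explicit formulas show that $|\partial_{ij}(W_lY_{kl})|\le CW_l$, so the first integral is $O(s^{-5/2})$ by Lemma \ref{sob}. By \eqref{matrix}, the $3m\times3m$ matrix $(\partial_{ij}\ell_{kl})$ is then a small perturbation of a fixed invertible diagonal matrix. Hence all the $\ell_{kl}$ vanish, and $J'(v_p)=F_p'(v_p)=0$. By elliptic regularity, $v_p$ is a classical solution.
\end{proof}

\section{The proof of Theorem \ref{main}}

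We prove the following sharper statement for Problem \eqref{L}.

\begin{teo}\label{precise}
For all large $s$ there are $p=(\xi^s,\mu^s)\in\cP$ and a solution $v_s$ of \eqref{L} such that, as $s\to+\infty$:
\begin{itemize}
\item[(i)] $b-\phi(\xi_j^s)\le Cs^{-1}\log s$, and $|\xi_i^s-\xi_j^s|\ge cs^{-m(m-1)/4}$ for $i\ne j$;
\item[(ii)] $\norm{v_s-\sum_jV_j}_{L^\infty(\Omega)}\to0$;
\item[(iii)] $\norm{Ke^{v_s}-\sum_jW_j}_{L^1(\Omega)}\to0$.
\end{itemize}
\end{teo}

\begin{proof}
Let $p=(\xi,\mu)$ maximize $\Phi$ over $\cP$. We show that $p$ is an interior point.

First we vary the scales. With $p_0$ as in Lemma \ref{energy}, estimates \eqref{Phi} and \eqref{en2} give
\[
J(U_{p_0})-Ce^{-cs}\le\Phi(p_0)\le\Phi(p)\le J(U_{p_0})-|\theta(p)|^2+Ce^{-cs}.
\]
Thus $|\theta(p)|=O(e^{-cs})$, which is smaller than $s^{-5}$.

Next we vary the centers. Take $\bar x\in D$ with $\phi(\bar x)=b$, and let $\xi_j^0=\bar x+(js^{-1/2},0)$. Since $\bar x$ is an interior maximum point, $\phi(\xi^0_j)=b-O(1/s)$. Hence $\xi^0\in\cO$ and
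\[
\Psi(\xi^0)\ge mbs-m(m-1)\log s-C .
\]
By \eqref{Phi} and \eqref{en1}, $\Phi=8\pi\Psi+O(1)$ on $\cP$. Therefore $\Psi(\xi)\ge\Psi(\xi^0)-C$, which gives
\[
s\sum_j\big(b-\phi(\xi_j)\big)+4\sum_{i<j}\log\frac d{|\xi_i-\xi_j|}\le m(m-1)\log s+C .
\]
Every term on the left is nonnegative, and (i) follows. In particular $\phi(\xi_j)>a$ and $|\xi_i-\xi_j|>s^{-m^2}$. So $p$ is interior to $\cP$, and $v_s:=v_p$ solves \eqref{L} by Lemma \ref{red}.

The difference $w=v_s-U$ satisfies $-\Delta w=Ke^U(e^w-1)+R$. By Lemma \ref{err} we have $|\Delta w|\le C\omega\sigma$, with $\sigma$ as in \eqref{sigma}. Choose $C_0$ with $\omega\le e^{C_0s}$. Using $0\le G(x,y)\le4\log(d/|x-y|)$ and splitting the integral at $|x-y|=e^{-C_0s}$, we find $\norm{G(x,\cdot)}_{L^2(\omega)}\le Cs$. Green's representation formula and \eqref{sigma} then give
\[
\norm w_{L^\infty}\le Cs\,\norm\sigma_{L^2(\omega)}\le Cs^{-3/2}.
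\]
With \eqref{z}, this proves (ii). It also gives $Ke^{v_s}=(1+o(1))Ke^U$ uniformly. Since
\[
Ke^U-\sum_jW_j=R+g_\xi e^{z_\xi}\to0\quad\text{in }L^1(\Omega),
\]
we obtain (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $u_s=v_s-s\phi-\rho$ solves \eqref{P}, and $e^{u_s}=Ke^{v_s}$. By (iii) and \eqref{tail},
\[
\int_\Omega e^{u_s}\zeta=8\pi\sum_j\zeta(\xi_j^s)+o(1)\qquad\text{for every }\zeta\in C(\bar\Omega).
\]
The choice $\zeta=1$ gives the limit of the mass. Since $D$ is compact, any sequence $s\to+\infty$ has a subsequence along which $\xi^s_j\to\xi_j\in D\subset\Lambda$ for all $j$. By (i), $\phi_1(\xi_j)=\sup_\Lambda\phi_1$, and the proof is complete.
\end{proof}

Along the same subsequence, (ii) and \eqref{V} also give the expansion stated in \cite{DM}:
\[
u_s=-\frac s{\lambda_1}\phi_1-\rho+\sum_{j=1}^mG(\cdot,\xi_j)+o(1),
\]
locally uniformly in $\bar\Omega\setminus\{\xi_1,\dots,\xi_m\}$.

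\end{document}
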